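\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Symb}{\mathrm{Symb}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\mat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title[Evil Eisenstein series and parallelograms]{The $p$-adic $L$-functions of evil Eisenstein series via averages over parallelograms}
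\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the formula of Bella\"iche and Dasgupta for the $p$-adic $L$-function of an evil Eisenstein series. The relevant modular symbol is written down directly, as a $p$-adic limit of averages over parallelograms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to give a short proof of the theorem of Bella\"iche and Dasgupta \cite{BD} on the $p$-adic $L$-functions of evil Eisenstein series. We begin with the definitions needed to state it.

Let $f$ be a new Eisenstein series of weight $k+2\geq 2$ and level $\Gamma_1(M)$. There are two kinds. In the \emph{normal} case,
\[ f=E_{k+2,\psi,\tau},\qquad a_n(f)=\sum_{d\mid n}\psi(n/d)\tau(d)d^{k+1}, \]
where $\psi,\tau$ are primitive Dirichlet characters of conductors $Q,R$, with $QR=M$ and $\psi\tau(-1)=(-1)^k$, not both trivial if $k=0$. In the \emph{exceptional} case, $k=0$, the level $M=\ell$ is prime, and $f=E_{2,\ell}=E_2(z)-\ell E_2(\ell z)$. We then put $\psi=\tau=1$ and $Q=R=1$. In both cases the sign of $f$ is $\epsilon(f)=\psi(-1)$.

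Fix a prime $p\nmid M$ and let $\Gamma=\Gamma_1(M)\cap\Gamma_0(p)$. The \emph{evil} refinement of $f$ is the eigenform $f_\beta(z)=f(z)-\psi(p)f(pz)$ for $\Gamma$, whose $U_p$-eigenvalue is $\beta=\tau(p)p^{k+1}$.

Let $\D_k$ be the space of locally analytic distributions on $\Z_p$ with its action of weight $k$, and $\Symb_\Gamma(\D_k)$ Stevens' space of overconvergent modular symbols (see \S\ref{s:notation}). Write $\Symb^\pm_\Gamma(\D_k)[f_\beta]$ for the subspace where all Hecke operators act as they do on $f_\beta$, and where $\iota=\mat{1&0\\0&-1}$ acts by $\pm1$. The definition of the $p$-adic $L$-function rests on Bella\"iche's theorem \cite[Theorem 1]{Bcrit} that these two spaces are lines when $f$ is \emph{decent}. (This condition excludes only the normal series of weight $2$ for which some prime factor of $M$ does not divide the conductor of $\psi/\tau$.) Given generators $\Phi^\pm_{f_\beta}$ of the two lines, one sets
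\[ L_p(f_\beta,\sigma)=\Phi^{\pm}_{f_\beta}(\{\infty\}-\{0\})(\sigma),\qquad \pm1=\sigma(-1). \]
Here $\sigma$ lies in the space $\W$ of continuous characters $\Z_p^\ast\to\C_p^\ast$, and is extended by zero to $\Z_p$. On each half of $\W$ this is an analytic function, well defined up to a non-zero scalar.

For a primitive Dirichlet character $\nu$ of conductor prime to $p$, we normalize the Kubota--Leopoldt function $L_p(\nu,\sigma)$ as in \cite{BD}. It is the meromorphic function on $\W$ such that
\begin{equation}\label{e:KL}
L_p(\nu,z^{1-j})=L_p(\nu^{-1},z^j)=(1-\nu(p)p^{j-1})L(\nu,1-j)
\end{equation}
for all $j\geq1$ with $(-1)^j=\nu(-1)$. For $\nu=1$ it is denoted $\zeta_p(\sigma)$. Finally, $\log_p^{[k+1]}(\sigma)$ is the constant value of $z^{k+1}\sigma^{(k+1)}(z)/\sigma(z)$. It is analytic in $\sigma$, and equals $m(m-1)\cdots(m-k)$ at $\sigma=z^m$.

\begin{theorem}[Bella\"iche--Dasgupta]\label{t:main}
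Let $f$ be a decent new Eisenstein series of level prime to $p$. If $\sigma(-1)=-\epsilon(f)$, then $L_p(f_\beta,\sigma)=0$. On the characters with $\sigma(-1)=\epsilon(f)$, the function $L_p(f_\beta,\sigma)$ is, up to a non-zero scalar,
\begin{align}
&\sigma^{-1}(R)\log_p^{[k+1]}(\sigma)\,L_p(\psi,\sigma z)\,L_p(\tau,\sigma z^{-k}) &&\text{if } f=E_{k+2,\psi,\tau},\label{e:normal}\\
&\log_p^{[1]}(\sigma)\,(1-\sigma^{-1}(\ell))\,\zeta_p(\sigma z)\,\zeta_p(\sigma) &&\text{if } f=E_{2,\ell}.\label{e:exc}
\end{align}
\end{theorem}

By the definition of $L_p(f_\beta,\sigma)$, this is an immediate consequence of the following statement, which is the one we prove.

\begin{theorem}\label{t:symbols}
Let $f$ be any new Eisenstein series and $p$ any prime not dividing its level. There are non-zero symbols $\Phi^\pm\in\Symb^\pm_\Gamma(\D_k)[f_\beta]$ such that:
\begin{itemize}
\item[(i)] the distribution $\Phi^{-\epsilon(f)}(\{\infty\}-\{0\})$ has support contained in $\{0\}$;
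\item[(ii)] for $\sigma(-1)=\epsilon(f)$, the value $\Phi^{\epsilon(f)}(\{\infty\}-\{0\})(\sigma)$ is given by \eqref{e:normal} in the normal case and by \eqref{e:exc} in the exceptional case.
\end{itemize}
\end{theorem}

The proof of Theorem~\ref{t:symbols} uses no result of \cite{BD} or \cite{Bcrit}. Its only inputs are standard facts about Hecke operators, Bernoulli numbers and the functions \eqref{e:KL}.

\begin{remark}
The proof in \cite{BD} adds auxiliary primes to the level, interpolates partial modular symbols to weight $-2-k$, and returns to weight $k$ by differentiation. To identify the result with the restriction of a full modular symbol, it builds an eigencurve of partial symbols and uses smoothness at old points. The exceptional case needs a separate argument. Of all this we retain only the boundary symbol that gives the easy part (i).
\end{remark}

\begin{remark}
The closest work to ours is Steele's proof \cite{Steele}, which builds on ideas of Stevens, Campbell and Kostadinov. He converts Solomon's Shintani cocycle \cite{Solomon} into a symbol with values in distributions with rational poles. He then reaches $\D_k$ by taking residues of differential forms that vary analytically with the weight. His Theorem~C is stated for odd $p$ and even $k$, with $(Q,R)=1$ if $k=0$ and $\psi\neq1$ if $k>0$, and includes the exceptional case. Two ideas used below are found there: to attach a full modular symbol of weight $k$ to a periodic function on $\Z^2$, and to be content at first with a symbol that is not quite an eigenvector. Our construction needs no Shintani cocycle, no distributions with poles and no variation of the weight, and it treats all cases together.

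The averages we use are two-dimensional Volkenborn integrals \cite{Volk}, like those defining the $p$-adic multiple zeta functions of \cite{TY}. The hexagon relation of \S\ref{s:hexagon} takes the place of the Shintani cocycle relation; on generating functions, both amount to the addition formula for the cotangent. We were also guided by the three-term equation for the period function of an Eisenstein series \cite{LZ}.
\end{remark}

Let us describe the proof of (ii). We regard cusps as lines in the plane, and encode $f$ in a periodic function $w_f$ on $\Z^2$. A locally analytic function $g$ on $\Z_p$ gives the $2$-form $y^{-k-2}g^{(k+1)}(x/y)\,dx\wedge dy$ on $\Z_p\times\Z_p^\ast$. For each cusp $r$, this form has an explicit primitive $\omega_r$ that vanishes in the direction $r$. Then $\omega_r-\omega_s=dH$ for some function $H$. We define $\Psi(\{r\}-\{s\})(g)$ as the $p$-adic limit of the averages of $w_fH$ over large parallelograms with sides parallel to $r$ and $s$.

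This is a modular symbol because a hexagon can be tiled by three parallelograms in two ways. It is an eigensymbol up to Dirac masses at the cusps, which are removed by linear algebra and do not affect the $L$-function. For $(r,s)=(\infty,0)$ the parallelograms are squares, and for $g=z^m$ the function $H$ is a monomial. The average then splits into two factors, and these are the limits by which Kubota and Leopoldt defined their $L$-functions.

\section{Eisenstein series and their boundary modular symbols}

\subsection{Notations}\label{s:notation}

We fix embeddings of $\overline\Q$ in $\C$ and $\C_p$. For convenience, functions and distributions have coefficients in $\C_p$; the formulas will show that the two symbols $\Phi^\pm$ are defined over a finite extension of $\Q_p$. Dirichlet characters are extended by zero to non-integers.

Let $X=\Z_p\times\Z_p^\ast$, with coordinates $(x,y)$, and put $z=x/y$. For $j\in\Z$, let $\Ac_j$ be the space of functions on $X$ of the form $G(x,y)=y^jg(z)$, with $g$ locally analytic on $\Z_p$. We pass freely between $G$ and $g$.

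Let $\Sigma$ be the monoid of integer matrices $\gamma=\mat{a&b\\c&d}$ with $p\nmid a$, $p\mid c$ and $\det\gamma\neq0$. Matrices act on column vectors. The adjugate $\bar\gamma=\det(\gamma)\gamma^{-1}$ maps $X$ into $X$, so $\Sigma$ acts on $\Ac_k$ by $G\mapsto G\circ\bar\gamma$. This is the usual action $g\mapsto(a-cz)^kg\bigl(\frac{dz-b}{a-cz}\bigr)$, and $\D_k$ is the continuous dual of $\Ac_k$.

We identify a cusp $a/b\in\PP^1(\Q)$ with the line in $\Q^2$ spanned by $(a,b)$. If $\Phi$ is a homomorphism from the divisors of degree $0$ on $\PP^1(\Q)$ to $\D_k$, we write $\Phi(r,s)$ for $\Phi(\{r\}-\{s\})$ and set
\[ \Phi_{|\gamma}(r,s)(G)=\Phi(\gamma r,\gamma s)(G\circ\bar\gamma)\qquad(\gamma\in\Sigma). \]
The $\Gamma$-invariant $\Phi$ form the space $\Symb_\Gamma(\D_k)$.

The following commuting operators act on the $\Gamma$-invariants of any right $\Sigma$-module: the involution $\iota$, the diamond operators given by the matrices $\delta\in\Gamma_0(Mp)$, and for each prime $q$ the operator $T_q$, also written $U_q$ if $q\mid Mp$. The operator $T_q$ is the sum of the actions of $\gamma_a=\mat{1&a\\0&q}$ for $0\leq a<q$ and, if $q\nmid Mp$, of $\gamma_\infty=\delta_q\mat{q&0\\0&1}$. Here $\delta_q\in\Gamma_0(Mp)$ has lower right entry congruent to $q$ modulo $M$.

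The eigenvalue of $\delta=\mat{a&b\\c&d}$ on $f_\beta$ is $\psi\tau(d)$. That of $T_q$ is
\[ a_q=\psi(q)+\tau(q)q^{k+1}, \]
except that $a_p=\beta$, and that $a_\ell=1$ in the exceptional case.

\subsection{The operator $\theta$}

For $v=(a,b)\in\Q^2$, put $\partial_v=a\partial_x+b\partial_y$ and $\lambda_v(x,y)=ay-bx$. Then
\begin{equation}\label{e:lambda}
\partial_v\lambda_v=0,\qquad \lambda_{\gamma v}=\lambda_v\circ\bar\gamma,\qquad \partial_{\gamma v}(K\circ\bar\gamma)=\det(\gamma)\,(\partial_vK)\circ\bar\gamma.
\end{equation}
If $G=y^jg(z)$ with $j\geq-1$, and $g$ is locally analytic on an open subset of $\Z_p$, we set
\[ \theta G=y^{-j-2}g^{(j+1)}(z). \]
The second formula below is Bol's classical identity.

\begin{lemma}\label{l:theta}
We have $\theta(\lambda_vG)=\partial_v\theta G$ and $\theta(G\circ\bar\gamma)=\det(\gamma)^{j+1}(\theta G)\circ\bar\gamma$.
\end{lemma}

\begin{proof}
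The first formula is linear in $v$. It is clear for $v=(1,0)$, and for $v=(0,1)$ it follows from $(zg)^{(j+2)}=zg^{(j+2)}+(j+2)g^{(j+1)}$. Since $\theta$ is the identity in degree $-1$, we deduce that $\theta G=\partial_v^{j+1}(G/\lambda_v^{j+1})$ wherever $\lambda_v\neq0$. The second formula now follows from \eqref{e:lambda}.
\end{proof}

\subsection{The periodic function associated to an Eisenstein series}

Let $\Sc$ be the space of functions $w\colon\Z^2\to\overline\Q$ that are periodic modulo some positive integer and vanish outside $X$. We extend them by zero to $\Q^2$. The monoid $\Sigma$ acts on $\Sc$ on the right by
\[ w_{|\gamma}=\det(\gamma)^{k+1}\,w\circ\bar\gamma^{-1}. \]
Let $\Nc\subset\Sc$ be the span of the functions $w-q^{k+2}w(\,\cdot\,/q)$, for $w\in\Sc$ and primes $q\neq p$. Define $w_f\in\Sc$ by setting, for $(x,y)\in X\cap\Z^2$,
\[ w_f(x,y)=\begin{cases}\tau^{-1}(x)\,\psi(y/R)&\text{in the normal case,}\\ 1-\ell\,\one_{\ell\mid y}&\text{in the exceptional case.}\end{cases} \]
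These are the coefficients in the familiar expression of $f$ as a lattice sum.

\begin{lemma}\label{l:w}
The function $w=w_f$ has the following properties.
\begin{itemize}
\item[(i)] $w_{|\iota}=-\epsilon(f)w$, and $w_{|\delta}=\psi\tau(d)w$ for $\delta=\mat{a&b\\c&d}\in\Gamma_0(Mp)$.
\item[(ii)] $w_{|T_q}\equiv a_qw\pmod{\Nc}$ for every prime $q$.
\item[(iii)] If $k=0$, then $w\one_Y$ has mean zero for every compact open $Y\subset X$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $w_{|\iota}(x,y)=(-1)^{k+1}w(-x,y)$ and $w_{|\delta}=w\circ\delta$. If $k=0$, the formula for $w_f$ defines a function on $(\Z/M\Z)^2$ of mean zero, so (iii) follows from the Chinese remainder theorem.

For (ii), consider
\[ W(x,y)=\sum_{a=0}^{q-1}w_{|\gamma_a}(x,y)=q^{k+1}\sum_{a=0}^{q-1}w\Bigl(\frac{x+ay}{q},y\Bigr). \]
Suppose first that $q\nmid R$. A term of the last sum equals $\tau(q)w(x,y)$ if $q\mid x+ay$, and vanishes otherwise. Hence
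\[ W=\tau(q)q^{k+1}\,w\cdot(\one_{q\nmid y}+q\one_{q\Z^2}). \]
If $q\mid Qp$, then $q\nmid y$ on the support of $w$, so $W=a_qw$. If $q\nmid Mp$, we add $w_{|\gamma_\infty}=\tau(q)q^{k+1}w\one_{q\mid y}$ and use $w\one_{q\Z^2}=\psi\tau^{-1}(q)w(\,\cdot\,/q)$ to get
\[ w_{|T_q}=\tau(q)q^{k+1}w+\psi(q)q^{k+2}w(\,\cdot\,/q)\equiv a_qw. \]
If $f$ is exceptional and $q=\ell$, then, as functions on $X\cap\Z^2$,
\[ W=\ell\one_{\ell\nmid y}+(1-\ell)\ell^2\one_{\ell\Z^2}\equiv\ell\one_{\ell\nmid y}+1-\ell=w. \]

Suppose now that $q\mid R$. Then $W(x,y)=0$ unless $q\mid x$ and $y=Ry'$ with $y'$ an integer prime to $p$. In that case
\[ W(x,y)=q^{k+1}\psi(y')\sum_{a=0}^{q-1}\tau^{-1}(x/q+ay'R/q). \]
The sum is zero if $q\nmid y'$, because $\tau$ is primitive, and is $q\tau^{-1}(x/q)$ if $q\mid y'$. Thus $W=\psi(q)q^{k+2}w(\,\cdot\,/q)\equiv a_qw$.
\end{proof}

\subsection{Proof of part (i) of Theorem~\ref{t:symbols}}

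For $w\in\Sc$ and non-zero $v\in\Q^2$, put
\[ c(w,v)=(2\pi i)^{-k-2}\sum_{t\in\Q^\ast}w(tv)\,t^{-k-2}. \]
We have $c(w,tv)=t^{k+2}c(w,v)$. When $v$ is a primitive vector of $\Z^2$, only integers $t$ contribute and $w(tv)$ is periodic in $t$. So the series converges, and the Fourier expansion of the Bernoulli polynomial $B_{k+2}$ shows that $c(w,v)\in\overline\Q$.

For a cusp $r\in\Z_p$, choose $v\in X\cap\Q^2$ spanning $r$, and define $b_w(r)\in\D_k$ by
\[ b_w(r)(G)=c(w,v)\,(\theta G)(v). \]
This does not depend on $v$. For the other cusps, put $b_w(r)=0$. Clearly $b_w=0$ for $w\in\Nc$. Moreover
\[ b_w(\gamma r)(G\circ\bar\gamma)=b_{w_{|\gamma}}(r)(G)\qquad(\gamma\in\Sigma). \]
Indeed, if $\gamma r$ is spanned by some $v\in X$, then $r$ is spanned by $\bar\gamma v\in X$, and by Lemma~\ref{l:theta} both sides equal $\det(\gamma)^{k+1}c(w,v)(\theta G)(\bar\gamma v)$. Otherwise $w$ vanishes on the line $\gamma r$, so $w_{|\gamma}$ vanishes on the line $r$, and both sides are zero.

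By Lemma~\ref{l:w}, the formula $\Phi^{-\epsilon(f)}(r,s)=b_{w_f}(r)-b_{w_f}(s)$ therefore defines an element of $\Symb_\Gamma^{-\epsilon(f)}(\D_k)[f_\beta]$. Its value at $(\infty,0)$ is a multiple of $g\mapsto g^{(k+1)}(0)$, as required.

It remains to see that this symbol is not zero. Take $v=(1,R)$. In the normal case, $\sum_tw_f(tv)t^{-k-2}$ is $2L(\psi\tau^{-1},k+2)$ with the Euler factors at the primes dividing $Mp$ removed. In the exceptional case it is $2(1-\ell^{-1})(1-p^{-2})\zeta(2)$. Neither vanishes, so $\Phi^{-\epsilon(f)}(1/R,\infty)\neq0$. \qed

\begin{remark}
In the exceptional case with sign $-1$, the operator $U_\ell$ must be counted among the Hecke operators for the eigenspace to be a line. Indeed, $w=\one_{X\cap\Z^2}$ gives a second boundary symbol, which has the eigenvalues of $f_\beta$ for all the other operators. Its $p$-adic $L$-function is zero as well.
\end{remark}

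\section{Averages over parallelograms}

\subsection{Definition of the averages}

From now on, limits are $p$-adic and are taken over positive integers $n$ tending to $0$ in $\widehat\Z$, for instance over the factorials. We write $O(n^j)$ for a quantity of absolute value at most a constant times $|n|_p^j$.

Let $w\in\Sc$, and let $K$ be a locally analytic function on $X$. For a parallelogram $P$ with vertices in $\Z^2$, let $S(P,wK)$ be the sum of $wK$ over $P\cap\Z^2$, where the vertices have weight $1/4$ and the other boundary points have weight $1/2$. Let $P(v,v')$ be the parallelogram with vertices $0,v,v+v',v'$.

\begin{lemma}\label{l:average}
Let $r,s$ be the directions of the sides of $P$. The limit
\[ A_{r,s}(wK)=\lim_n\frac{S(nP,wK)}{\area(nP)} \]
exists, depends on $P$ only through $r$ and $s$, and is continuous in $K$. If $P=P(v,v')$ and $u\in\Z^2$, then
\begin{equation}\label{e:taylor}
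S(nP+nu,wK)-S(nP,wK)=n\,S(nP,w\,\partial_uK)+O(n^4).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $P=P(v,v')$. Replace $(v,v',n)$ by $(mv,mv',n/m)$, for an integer $m$ depending only on $w$ and on the radius of analyticity of $K$. We may then assume that $v,v'$ are periods of $w$, and that for each $a\in X$ the function $K(a+iv+jv')$ is a power series in $i,j$ whose coefficients tend to $0$.

Every point of $\Z^2$ is uniquely $a+iv+jv'$, where $i,j\in\Z$ and $a$ is one of the finitely many lattice points $\xi v+\xi'v'$ with $\xi,\xi'\in[0,1)$. The contribution of $a$ to $S(nP,wK)$ is $w(a)\sum_i\sum_jK(a+iv+jv')$. Here $\sum_i$ means $\sum_{0\leq i<n}$ if $\xi>0$, and the mean of $\sum_{0\leq i<n}$ and $\sum_{0<i\leq n}$ if $\xi=0$; similarly for $j$. Now
\[ \frac1n\sum_{0\leq i<n}i^e=\sum_{h=0}^e\binom eh B_{e-h}\frac{n^h}{h+1}, \]
and passing to $\sum_{0<i\leq n}$ adds $n^{e-1}$ if $e\geq1$. For each $e$ these quantities converge. By the theorem of Clausen and von Staudt, they have absolute value at most $p$ for all $e$ as soon as $p\mid n$. So we may pass to the limit term by term, and the limit is bounded by a constant times the largest coefficient of the power series. This gives existence and continuity.

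In particular $S(nP,wK)=O(n^2)$ for every $K$. For $n$ sufficiently divisible, $nu$ is a period of $w$, and Taylor's formula gives
\[ S(nP+nu,wK)=\sum_{h=0}^3\frac{n^h}{h!}S(nP,w\,\partial_u^hK)+O(n^4). \]
The terms $h=2,3$ are $O(n^4)$, which proves \eqref{e:taylor}. Its right side is $O(n^3)$, so translating $P$ does not change the limit. Finally, $P(-v,v')$ is a translate of $P(v,v')$, and $P(mv,v')$ is tiled by $m$ such translates. Hence the limit depends only on $r$ and $s$.
\end{proof}

Note that $A_{r,s}(w)$ is the mean of the periodic function $w$. Note also that for $\gamma\in\Sigma$, the map $\bar\gamma$ sends a parallelogram with directions $\gamma r,\gamma s$ to one with directions $r,s$, and multiplies its area by $|\det\gamma|$ (the real absolute value). Therefore
\begin{equation}\label{e:change}
A_{\gamma r,\gamma s}\bigl(w\cdot(K\circ\bar\gamma)\bigr)=|\det\gamma|\;A_{r,s}\bigl((w\circ\bar\gamma^{-1})\cdot K\bigr).
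\end{equation}
Taking for $\gamma$ the scalar matrix $q$, we find that
\begin{equation}\label{e:null}
A_{r,s}(wH)=0\qquad\text{if } w\in\Nc\text{ and }H\in\Ac_{-k}.
\end{equation}

\subsection{The hexagon relation}\label{s:hexagon}

\begin{prop}\label{p:hexagon}
Let $v_1,v_2,v_3\in\Z^2$ span distinct cusps $r_1,r_2,r_3$, with $v_1+v_2+v_3=0$. For $w\in\Sc$ and $K$ locally analytic on $X$,
\[ A_{r_2,r_3}(w\,\partial_{v_1}K)+A_{r_3,r_1}(w\,\partial_{v_2}K)+A_{r_1,r_2}(w\,\partial_{v_3}K)=0. \]
\end{prop}

\begin{proof}
The parallelograms $P_1=P(v_2,v_3)$, $P_2=P(v_3,v_1)$, $P_3=P(v_1,v_2)$ have the same area, and they tile the hexagon with vertices $\pm v_i$. This hexagon is symmetric about $0$, so it is also tiled by the parallelograms $-P_i=P_i+v_i$.
\begin{center}
\begin{tikzpicture}[scale=1.6,font=\small]
\draw (30:1)--(90:1)--(150:1)--(210:1)--(270:1)--(330:1)--cycle;
\draw (0,0)--(90:1) (0,0)--(210:1) (0,0)--(330:1);
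\node at (90:1.14) {$v_1$}; \node at (210:1.17) {$v_2$}; \node at (330:1.17) {$v_3$};
\node at (270:.5) {$P_1$}; \node at (30:.5) {$P_2$}; \node at (150:.5) {$P_3$};
\begin{scope}[xshift=2.9cm]
\draw (30:1)--(90:1)--(150:1)--(210:1)--(270:1)--(330:1)--cycle;
\draw (0,0)--(270:1) (0,0)--(30:1) (0,0)--(150:1);
\node at (90:.5) {$P_1{+}v_1$}; \node at (210:.5) {$P_2{+}v_2$}; \node at (330:.5) {$P_3{+}v_3$};
\end{scope}
\end{tikzpicture}
\end{center}
Dilate by $n$, with $p\mid n$. The seven points $0,\pm nv_i$ lie outside $X$, so $w$ vanishes there. Any other lattice point has the same total weight in the two tilings, namely $1$ in the interior of the hexagon and $1/2$ on its boundary. By \eqref{e:taylor},
\begin{align*}
0&=\sum_i\bigl(S(nP_i+nv_i,wK)-S(nP_i,wK)\bigr)\\
&=n\sum_iS(nP_i,w\,\partial_{v_i}K)+O(n^4).
\end{align*}
Divide by $n^3\area(P_1)$ and pass to the limit.
\end{proof}

\section{The non-boundary modular symbol: proof of the main theorem}

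We shall use the following form of Poincar\'e's lemma: a closed locally analytic $1$-form on $X$ has a locally analytic primitive, unique up to a locally constant function. To see this, cut $X$ into finitely many small polydiscs and integrate power series.

\subsection{The differential form associated to a cusp}

Let $G=y^kg(z)\in\Ac_k$, and let $r$ be a cusp spanned by $v=(a,b)$. If $r\in\Z_p$ we put $G(v)=b^kg(r)$. \emph{If $r\notin\Z_p$, in particular if $r=\infty$, we agree that $g(r)=G(v)=0$.} Define
\[ \omega_r(G)=\Bigl(\theta(G/\lambda_v)-k!\,G(v)\,\lambda_v^{-k-1}\Bigr)\,d\lambda_v. \]
This is unchanged when $v$ is rescaled, and it is a $1$-form on all of $X$, with coefficients in $\Ac_{-k-1}$. Indeed, if $r\notin\Z_p$ then $\lambda_v$ has no zero on $X$. If $r\in\Z_p$, the second term removes the pole of the first: taking $v=(r,1)$ we find
\begin{equation}\label{e:omega}
\omega_r(G)=y^{-k-1}\,\frac{d^k}{dz^k}\Bigl(\frac{g(z)-g(r)}{z-r}\Bigr)\,(dx-r\,dy).
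\end{equation}

\begin{lemma}\label{l:omega}
\begin{itemize}
\item[(i)] The form $\omega_r(G)$ vanishes on the constant vector field $v$, and $d\omega_r(G)=\theta G\,dx\wedge dy$.
\item[(ii)] Let $\gamma\in\Sigma$. If $\gamma\in\Gamma$ or $g(r)=0$, then
\[ (G\circ\bar\gamma)(\gamma v)=\det(\gamma)^kG(v)\quad\text{and}\quad\omega_{\gamma r}(G\circ\bar\gamma)=\det(\gamma)^k\,\bar\gamma^\ast\omega_r(G). \]
\item[(iii)] If $k>0$, or if $g(r)=g(s)=0$, then $\omega_r(G)-\omega_s(G)$ has a primitive in $\Ac_{-k}$. If $k>0$, it has only one.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $d\lambda_v(v)=0$, and $d(K\,d\lambda_v)=\partial_vK\,dx\wedge dy$ for any $K$. Now $\partial_v$ kills $\lambda_v$, and sends $\theta(G/\lambda_v)$ to $\theta G$ by Lemma~\ref{l:theta}. This proves the formula where $\lambda_v\neq0$, hence everywhere by continuity.

(ii) If $\gamma r\in\Z_p$, rescale $v$ so that $\gamma v\in X$. The first equality then holds because $\bar\gamma\gamma v=\det(\gamma)v$. If $\gamma r\notin\Z_p$, its left side is zero. So is its right side, either because $g(r)=0$ by hypothesis or because $\Gamma$ preserves $\Z_p$. The second equality follows from the first, by \eqref{e:lambda} and by Lemma~\ref{l:theta} in degree $k-1$.

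(iii) By (i), the form $\omega_r(G)-\omega_s(G)=C\,dx+D\,dy$ is closed. If $k>0$, Euler's identity shows that $-(xC+yD)/k$ is its unique primitive in $\Ac_{-k}$. If $k=0$ and $g(r)=g(s)=0$, the form is
\[ \Bigl(\frac{g(z)}{z-r}-\frac{g(z)}{z-s}\Bigr)dz, \]
where a term corresponding to the cusp $\infty$ is omitted. This is a locally analytic form in the single variable $z\in\Z_p$, so it has a primitive in $\Ac_0$.
\end{proof}

\subsection{A modular symbol}

\begin{definition}
Let $r\neq s$ be cusps and $G\in\Ac_k$. Let $H$ be a primitive of the closed form $\omega_r(G)-\omega_s(G)$, taken in $\Ac_{-k}$ if $k>0$. We set
\[ \Psi(r,s)(G)=A_{r,s}(w_fH). \]
We also set $\Psi(r,r)=0$.
\end{definition}

When $k=0$, the choice of $H$ does not matter, by Lemma~\ref{l:w}(iii). As $g$ ranges over the functions analytic on all discs of a given radius, $H$ may be taken analytic on all polydiscs of a fixed smaller radius, and depending linearly and boundedly on $g$. (For $k=0$, make it vanish at one chosen point of each polydisc.) So $\Psi(r,s)\in\D_k$ by Lemma~\ref{l:average}.

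\begin{prop}
We have $\Psi\in\Symb_\Gamma(\D_k)$.
\end{prop}

\begin{proof}
Clearly $\Psi(s,r)=-\Psi(r,s)$. Given distinct cusps $r_1,r_2,r_3$, choose $v_i\in\Z^2$ spanning $r_i$ with $v_1+v_2+v_3=0$, and write $\omega_i=\omega_{r_i}(G)$. Choose primitives $H_1$ of $\omega_2-\omega_3$ and $H_2$ of $\omega_3-\omega_1$ as in the definition. Then $H_3=-H_1-H_2$ is such a primitive of $\omega_1-\omega_2$. Since the $v_i$ and the $H_i$ both sum to zero, there is a $1$-form $\eta$ on $X$ with $\eta(v_i)=H_i$ for $i=1,2,3$. It is closed, because $\omega_i(v_i)=0$ gives
\[ d\eta(v_1,v_2)=\partial_{v_1}H_2-\partial_{v_2}H_1=\omega_3(v_1)+\omega_3(v_2)=-\omega_3(v_3)=0. \]
Write $\eta=dK$. Then $H_i=\partial_{v_i}K$, and Proposition~\ref{p:hexagon} says that
\[ \Psi(r_2,r_3)(G)+\Psi(r_3,r_1)(G)+\Psi(r_1,r_2)(G)=0. \]
So $\Psi$ defines a homomorphism on divisors of degree $0$.

Now let $\gamma\in\Sigma$, and suppose that $\gamma\in\Gamma$ or $g(r)=g(s)=0$. By Lemma~\ref{l:omega}(ii), we may compute $\Psi(\gamma r,\gamma s)(G\circ\bar\gamma)$ with the primitive $\det(\gamma)^kH\circ\bar\gamma$. Then \eqref{e:change} gives
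\begin{equation}\label{e:equiv}
\Psi_{|\gamma}(r,s)(G)=\sgn(\det\gamma)\,A_{r,s}\bigl((w_f)_{|\gamma}\,H\bigr).
\end{equation}
Since $w_f$ is $\Gamma$-invariant, so is $\Psi$.
\end{proof}

\subsection{The action of the Hecke operators}

Let $\Bc$ be the space of symbols $E\in\Symb_\Gamma(\D_k)$ such that $E(r,s)(g)=0$ whenever $g(r)=g(s)=0$. By the first equality of Lemma~\ref{l:omega}(ii), it is stable under $\iota$, the diamond operators and all the $T_q$.

\begin{lemma}\label{l:B}
The operator $U_p-\beta$ is bijective on $\Bc$.
\end{lemma}

\begin{proof}
Let $E\in\Bc$. If $r\notin\Z_p$, then $E(r,\infty)=0$. If $r\in\Z_{(p)}=\Q\cap\Z_p$, then $E(r,\infty)(g)=e(r)g(r)$ for some scalar $e(r)$. For $\gamma\in\Gamma$ we have $\gamma\infty\notin\Z_p$, so $E(\gamma r,\infty)=E(\gamma r,\gamma\infty)$ is determined by $E(r,\infty)$. As $\Gamma$ has finitely many orbits on the cusps, $\Bc$ is finite-dimensional. It thus suffices to prove injectivity.

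Invariance under $\mat{1&1\\0&1}$ shows that $e$ is a function on $\Z_{(p)}/\Z$. For $r\in\Z_{(p)}$,
\[ E_{|U_p}(r,\infty)(g)=\sum_{a=0}^{p-1}E\Bigl(\frac{r+a}p,\infty\Bigr)\bigl(g(pz-a)\bigr)=e(r')g(r), \]
where $r'$ is the only one of the $(r+a)/p$ that lies in $\Z_{(p)}$. The map $r\mapsto r'$ is division by $p$ on $\Z_{(p)}/\Z$, a permutation with finite orbits. If $E_{|U_p}=\beta E$, it follows that $e(r)=\beta^je(r)$ for some $j\geq1$. Since $\beta$ is not a root of unity, $E=0$.
\end{proof}

\begin{prop}\label{p:eigen}
There is an $E\in\Bc$ such that $\Psi-E\in\Symb_\Gamma^{\epsilon(f)}(\D_k)[f_\beta]$.
\end{prop}

\begin{proof}
Let $T$ be $T_q$, a diamond operator or $\iota$, and let $t$ be $a_q$, $\psi\tau(d)$ or $\epsilon(f)$ accordingly. If $r\neq s$ and $g(r)=g(s)=0$, we may take $H\in\Ac_{-k}$ by Lemma~\ref{l:omega}(iii). Then \eqref{e:equiv}, Lemma~\ref{l:w} and \eqref{e:null} give $\Psi_{|T}(r,s)(g)=t\,\Psi(r,s)(g)$. (For $T=\iota$, the sign in \eqref{e:equiv} turns $-\epsilon(f)$ into $\epsilon(f)$.) In other words,
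\[ \Psi_{|(T-t)}\in\Bc. \]
By Lemma~\ref{l:B}, there is an $E\in\Bc$ such that $U_p-\beta$ kills $\Psi-E$. For every $T$, the symbol $(\Psi-E)_{|(T-t)}$ lies in $\Bc$, and is killed by $U_p-\beta$ because $T$ commutes with $U_p$. By the same lemma it is zero.
\end{proof}

\subsection{End of the proof}

Put $\Phi^{\epsilon(f)}=R\,(\Psi-E)$. A character $\sigma\in\W$, extended by zero, vanishes at $0$. Hence $E(\infty,0)(\sigma)=0$, and it remains to compute $\Psi(\infty,0)(\sigma)$.

We use the limit formula of Kubota and Leopoldt \cite{KL}. For $\nu$ as in \eqref{e:KL} and any integer $j\neq0$ with $(-1)^j=\nu(-1)$,
\begin{equation}\label{e:limit}
I(\nu,j):=\lim_n\frac1n\sum_{\substack{0<x<n\\ p\nmid x}}\nu(x)x^j=-j\,L_p(\nu,z^{1-j})=-j\,L_p(\nu^{-1},z^j).
\end{equation}
To check the normalization, note that for $j>0$ the limit is $(1-\nu(p)p^{j-1})B_{j,\nu}$, and that $B_{j,\nu}=-jL(\nu,1-j)$. The case $j<0$ follows by approximating $j$ by the integers $j+2(p-1)p^i$, since the average is continuous as in Lemma~\ref{l:average}.

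Let $\sigma=z^m$, where $m>k$ is an integer with $(-1)^m=\epsilon(f)$, and write $\Lambda=\log_p^{[k+1]}(\sigma)=m(m-1)\cdots(m-k)$. Let $h\in\Ac_{-k}$ be the function equal to $x^{m-k}y^{-m}$ for $x\in\Z_p^\ast$, and to zero for $x\in p\Z_p$. For $g=\sigma$, the definition of $\omega_\infty$ and formula \eqref{e:omega} give
\begin{align*}
\omega_\infty&=y^{-k-1}g^{(k)}(z)\,dy=\frac{\Lambda}{m-k}\,h\,\frac{dy}y,\\
\omega_0&=y^{-k-1}(g/z)^{(k)}(z)\,dx=\frac{\Lambda}{m}\,h\,\frac{dx}x.
\end{align*}
Since $dh=(m-k)h\,dx/x-mh\,dy/y$, we have $\omega_\infty-\omega_0=-\frac{\Lambda}{m(m-k)}dh$, so that
\[ \Psi(\infty,0)(\sigma)=-\frac{\Lambda}{m(m-k)}\,A_{\infty,0}(w_fh). \]
The average may be taken over the squares $[0,n]^2$. The function $w_fh$ vanishes on their boundary, and is a function of $x$ times a function of $y$. Therefore
\[ A_{\infty,0}(w_fh)=\kappa\;I(\tau^{-1},m-k)\,I(\psi,-m), \]
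where $\kappa=R^{-m-1}$ in the normal case and $\kappa=1-\ell^{-m}$ in the exceptional case. By \eqref{e:limit},
\[ I(\tau^{-1},m-k)=-(m-k)\,L_p(\tau,\sigma z^{-k}),\qquad I(\psi,-m)=m\,L_p(\psi,\sigma z). \]
We conclude that
\[ \Phi^{\epsilon(f)}(\infty,0)(\sigma)=R\kappa\,\log_p^{[k+1]}(\sigma)\,L_p(\psi,\sigma z)\,L_p(\tau,\sigma z^{-k}), \]
which is \eqref{e:normal} in the normal case and \eqref{e:exc} in the exceptional case.

Each component of $\W$ of sign $\epsilon(f)$ is an open disc, and has a closed subdisc containing infinitely many of our characters $z^m$. Both sides of the asserted identity are meromorphic in $\sigma$, so it holds on all these components. Finally, the values \eqref{e:KL} are non-zero for $j\geq2$, so no factor of \eqref{e:normal} or \eqref{e:exc} vanishes identically on a component. Hence $\Phi^{\epsilon(f)}\neq0$. This completes the proof of Theorem~\ref{t:symbols}, and with it that of Theorem~\ref{t:main}. \qed

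\end{document}
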